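\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,parskip}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\Best}{\textsc{Best}}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{Value}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\home}{home}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{infTheorem}{Informal Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{An Old Greedy on a Changing Graph:\\ Fully Dynamic $k$-Median and $k$-Means under Edge Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

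\begin{document}
\maketitle

\begin{abstract}
Clustering the vertices of a changing network is difficult because one edge update can alter almost every distance. For $k$-median and $k$-means on graphs, an efficient dynamic algorithm was known only when edges are never deleted. It is randomized, and its update time is at least linear in $k$.
We give a deterministic algorithm that handles both insertions and deletions. For any fixed $\eps>0$, it maintains a constant-factor approximation in amortized time $O(n^\eps)$ per update, independently of $k$. In fact it maintains one ordering of the vertices whose first $k$ elements are a good solution for every $k$. Under the 3SUM or the APSP conjecture, polynomial update time is necessary for a constant factor. The algorithm builds on the view of the Mettu--Plaxton greedy that Dupr\'e la Tour, Henzinger and Saulpic developed for private clustering.
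\end{abstract}

\section{Introduction}
Placing depots in a road network, or servers in a communication network, is a clustering problem in which distances are lengths of shortest paths. Such networks change over time: links are built, fail, or slow down. One would like to keep a good set of centers without starting again after every change.

Dynamic clustering is well understood when the \emph{points} change and the metric is fixed. A constant approximation to $k$-median or $k$-means can then be maintained in time $\tO(k)$ per update~\cite{BCF25}, and faster in Euclidean space~\cite{BCF26}. These algorithms rely on the fact that the distances among the other points stay the same. In a graph, a single edge can move half of the vertices closer to the other half.

Much less is known for edge updates. Cruciani, Forster, Goranci, Nazari and Skarlatos~\cite{CFGNS24} studied $k$-center in this model. For $k$-median and $k$-means, the first algorithm was given this year by Cruciani, Forster and Skarlatos~\cite{CFS26}, and it supports only insertions. When deletions are allowed, we know of no earlier bound that improves on recomputation. Appendix~\ref{app:previous} discusses this work in more detail. It leaves the following question open:

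\begin{center}
\fbox{\parbox{0.85\textwidth}{\centering Can a constant approximation to $k$-median and $k$-means be maintained quickly\\ in a graph whose edges are both inserted and deleted?}}
\end{center}

We show that it can. Moreover, no randomness is needed, and the update time need not depend on $k$.

\subsection{Our Results}
Let $G$ be an undirected graph on $n$ vertices, with edge lengths and vertex weights $w$. In $(k,z)$-clustering we look for a set $S$ of at most $k$ vertices that minimizes
\[\cost(S)=\sum_{v} w(v)\dist(v,S)^z .\]
The case $z=1$ is $k$-median and the case $z=2$ is $k$-means. We write $\opt_{k,z}$ for the minimum.

\begin{infTheorem}[see Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Fix $z$ and $\eps>0$. There is a deterministic algorithm with amortized update time $O(n^\eps)$ that maintains an ordering of the vertices under edge insertions, edge deletions and weight changes. At all times and for every $k$, the first $k$ vertices are a $2^{z\poly(1/\eps)}$-approximation to $(k,z)$-clustering.
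\end{infTheorem}

For a given $k$, the centers and an estimate of their cost are maintained explicitly. Since the algorithm is deterministic, the updates may depend on its earlier outputs. The same data structure gives a constant approximation to $k$-center, again with update time independent of $k$. Table~\ref{tab:results} compares these bounds with earlier ones.

The update time cannot be lowered to $n^{o(1)}$ while keeping a constant factor, even for $k=3$, unless the 3SUM and APSP conjectures both fail (Theorem~\ref{thm:lower}). Our result has two limitations: the time bound is amortized, and the constant is large. In particular, the partially dynamic algorithms in the table remain faster when $k=n^{o(1)}$, and the earlier $k$-center algorithms have much better ratios.

\begin{table}[ht]
\centering
\caption{Clustering a graph with $n$ vertices and $m$ edges under edge updates. Times are amortized, $\eps>0$ is any constant, and $z$ is fixed. $T_{\mathrm{SSSP}}$ is the update time of fully dynamic $(1+\eps)$-approximate single-source distances, for which the known bounds are superlinear in $n$.}
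\label{tab:results}
\smallskip
\begin{tabular}{llccl}
\toprule
Objective & Updates & Approximation & Update time & \\
\midrule
$(k,z)$-clustering & insertions & $O_\eps(1)$ & $\tO(kn^{o(1)}+k^{1+\eps})$ & randomized, \cite{CFS26}\\
 & both & $O(1)$ & $\tO(m)$ & recomputation, \cite{Tho04,FNRS26}\\
 & both & $O_\eps(1)$ & $O(n^\eps)$ & deterministic, Thm.~\ref{thm:main}\\
\midrule
$k$-center & insertions & $4+\eps$ & $kn^{o(1)}$ & randomized, \cite{CFGNS24}\\
 & deletions & $2+\eps$ & $kn^{o(1)}$ & deterministic, \cite{CFGNS24}\\
 & both & $2+\eps$ & $O(k\,T_{\mathrm{SSSP}})$ & \cite{CFGNS24}\\
 & both & $O_\eps(1)$ & $O(n^\eps)$ & deterministic, Cor.~\ref{cor:main}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Brief Overview}
Our starting point comes from differential privacy. Dupr\'e la Tour, Henzinger and Saulpic~\cite{DHS24} observed that the greedy algorithm of Mettu and Plaxton~\cite{MP00} needs very little access to its input. It suffices to have a family of balls at each scale, and a way to find a ball of nearly maximum value. Clustering thus reduces to a summation problem over balls. In their parallel algorithm they go further and handle the scales independently. At each scale they keep well-separated balls whose values dominate those of the balls left uncovered.

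We use these ideas to obtain a fast dynamic algorithm, which requires solving three problems.

First, a changing graph has no fixed family of balls, and we cannot afford to list the vertices that enter or leave a ball. Section~\ref{sec:blocks} provides an implicit family whose sums and maxima can be maintained. Its only black box is the distance oracle of Haeupler, Long and Saranurak~\cite{HLS24}.

Second, greedy selection within a scale is unstable, as one change can set off a long cascade. We repair the selection locally and lose a constant factor in the radii at each repair. The repairs are scheduled so that only a constant number of these losses accumulate.

Third, independent scales give too many centers. In~\cite{DHS24} they give $O(k\log n)$ centers, which are then clustered again, and this step alone would cost $\Omega(k)$ per update. In Section~\ref{sec:greedy} we link each selected ball to one selected ball of the scale below. The links form disjoint chains, and we show that \emph{sorting the chains} yields a good solution with exactly $k$ centers, for every $k$. No scale depends on the selection made at another, so changes do not multiply across scales. Section~\ref{sec:dynamic} puts the three parts together.

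\subsection{The Dynamic Model}\label{sec:model}
The graph $G$ is simple, has a fixed vertex set $V$ of size $n$, and initially has $m$ edges. Edge lengths are positive integers and vertex weights are nonnegative integers, all bounded by a fixed polynomial in $n$. An \emph{update} inserts an edge, deletes an edge, or changes one vertex weight. We let $T$ be the number of updates. The exponent $z$ is a fixed positive integer. We write $B(v,r)=\{u:\dist(u,v)\le r\}$ and $w(X)=\sum_{v\in X}w(v)$. Constants in $O(\cdot)$ may depend on the fixed parameters, and $\tO(\cdot)$ also hides factors polylogarithmic in $n$.

We may assume that $G$ is always connected. To ensure this, add a dummy vertex of weight $0$, join it to every vertex by an edge of length $\Lambda$, and omit it from the output. Here $\Lambda=n^{O(1)}$ exceeds our approximation ratio times every finite cost and every finite distance. If $\opt_{k,z}$ is finite in the original graph, an approximate solution serves no vertex of positive weight through the dummy. If it is infinite, there is nothing to prove. We let $\Delta=n^{O(1)}$ be a power of two that bounds the diameter at all times.

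\section{General Building Blocks for Dynamic Graphs}\label{sec:blocks}
This section describes two tools. The first replaces the summation primitive of~\cite{DHS24}, and the second replaces the greedy selection within one scale. The proofs are in Appendix~\ref{app:blocks}.

\subsection{Sums and maxima over balls}
\begin{definition}\label{def:oracle}
A \emph{ball oracle} with stretch $\Gamma\ge1$ offers the following for every radius $\rho>0$.
\begin{itemize}
\item \emph{Density labels.} It explicitly maintains $\omega_\rho:V\to\mathbb N$ with $\omega_\rho(x)\le w(B(x,\Gamma\rho))$ for all $x$. For every $v$, some $x\in B(v,\Gamma\rho)$ has $\omega_\rho(x)\ge w(B(v,\rho))$. The radii are grouped into $O(\log n)$ fixed intervals, with one labeling per interval.
\item \emph{Maximum queries.} The user may keep $O(\log n)$ \emph{key functions} from $V$ to an ordered set, and change one key at a time. For a key function $\kappa$, the query $\Best(\kappa,v,\rho)$ returns a vertex $x\in B(v,\Gamma\rho)$ with $\kappa(x)\ge\kappa(u)$ for all $u\in B(v,\rho)$.
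\end{itemize}
Key changes and queries are called \emph{operations}.
\end{definition}

We build the oracle from a neighborhood cover for graphs that only lose edges.

\begin{lemma}\label{lem:cover}
For every constant $\delta\in(0,1)$ there is $\Gamma_0=2^{\poly(1/\delta)}$ with the following property. Let $H$ be a graph undergoing edge deletions, with $M$ vertices and edges in total, and let $\rho>0$. One can deterministically maintain, in total time $O(M^{1+\delta})$, a collection of vertex sets called \emph{clusters} and a cluster $\home(v)$ for each vertex $v$, such that:
\begin{enumerate}[nosep]
\item two vertices of the same cluster are at distance at most $\Gamma_0\rho$;
\item $B(v,\rho)\subseteq\home(v)$;
\item a cluster gains no vertex after its creation;
\item over the whole run, each vertex lies in $O(M^\delta)$ clusters and changes its home $O(M^\delta)$ times.
\end{enumerate}
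\end{lemma}

\begin{theorem}\label{thm:oracle}
For every constant $\delta\in(0,1)$ there is a deterministic ball oracle with stretch $\Gamma=2^{\poly(1/\delta)}$. Initialization and $T$ updates take total time $O((n+m+T)n^\delta)$, which also bounds the number of changes to the density labels. Each operation takes time $O(n^\delta)$.
\end{theorem}

\subsection{Ruling sets that respect priorities}
\begin{definition}
Let $\omega$ be a key function. A set $R\subseteq V$ is \emph{$(s,t)$-ruling} for $\omega$ if its vertices are at pairwise distance more than $s$, and every $v\in V$ has some $x\in R$ with $\dist(v,x)\le t$ and $\omega(x)\ge\omega(v)$.
\end{definition}

We say that an edge update \emph{touches} its two endpoints, and that a change of $\omega(v)$ touches $v$.

\begin{lemma}\label{lem:ruling}
Suppose we have a ball oracle with stretch $\Gamma$. Let $\delta\in(0,1)$ be a constant, let $D>0$, and let $\omega$ be a key function. One can deterministically maintain a $(D,\beta D)$-ruling set for $\omega$, where $\beta=(2\Gamma)^{O(1/\delta)}$ does not depend on $D$. Over $\tau$ touches, the number of operations, the number of changes to the set, and the remaining running time are all $\tO(n+\tau n^\delta)$.
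\end{lemma}

\section{The Greedy Algorithm}\label{sec:greedy}
The algorithm of Mettu and Plaxton~\cite{MP00} gives each ball a value, which is roughly the cost its points would pay if no center were nearby. It picks a ball of maximum value among those far from the current centers. It then descends through smaller and smaller nearby balls, always taking one of maximum value, and opens a center where the descent ends. Each choice depends on all the earlier ones. We remove this dependence in two steps.

\paragraph{Modification 1:} Each scale selects its balls on its own, as in the parallel algorithm of~\cite{DHS24}. We put no limit on their number, so the selection does not involve $k$. As in~\cite{DS24}, the value of a ball of radius $r$ is $r^z$ times an approximation of its weight.

\paragraph{Modification 2:} A descent may visit only selected balls, and its steps are short compared with their separation. Two descents therefore never merge.

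The following definition lists what the analysis needs.

\begin{definition}\label{def:hierarchy}
Let $\Gamma\ge1$, $\sigma\ge20\Gamma^2$ and $r_i=\sigma^{i-2}$, and let $I$ be the least index with $r_I\ge\Delta$. A \emph{linked hierarchy} consists of sets $R_0,\dots,R_I\subseteq V$ and numbers $\omega_i(x)\ge0$ for $x\in R_i$, such that:
\begin{enumerate}[label=(H\arabic*)]
\item $\omega_i(x)\le w(B(x,\Gamma r_i))$ for every $x\in R_i$.
\item The vertices of $R_i$ are at pairwise distance more than $20\Gamma^2r_i$.
\item Every $v\in V$ has some $x\in R_i$ with $\dist(v,x)\le r_{i+1}$ and $\omega_i(x)\ge w(B(v,r_i))$.
\item For $i\ge1$, every $x\in R_i$ has a designated \emph{child} $y\in R_{i-1}$. It satisfies $\dist(x,y)\le4\Gamma^2r_i$, and $\omega_{i-1}(y)\ge\omega_{i-1}(y')$ for all $y'\in R_{i-1}\cap B(x,4\Gamma r_i)$.
\end{enumerate}
A pair $(x,i)$ with $x\in R_i$ is a \emph{node} of level $i$, and $\val(x,i)=r_i^z\,\omega_i(x)$.
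\end{definition}

The sets $R_i$ need not be nested. Since $r_1<1$, (H3) gives $R_0=V$. By (H2) and (H4), distinct nodes have distinct children. The child pointers thus split the nodes into disjoint \emph{chains}, one ending at $(v,0)$ for each vertex $v$.

\begin{algorithm}[ht]
\caption{\textsc{LinkedGreedy}}\label{alg:greedy}
\begin{algorithmic}[1]
\STATE \textbf{Input:} a linked hierarchy
\STATE For each vertex $v$, let its \emph{priority} be the largest value of a node on its chain.
\STATE Sort the vertices by decreasing priority, breaking ties by name.
\STATE \textbf{Output:} this ordering. Its first $k$ vertices form the set $S_k$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:greedy}
For every linked hierarchy and every $1\le k\le n$, we have $\cost(S_k)\le2(4\sigma^2)^z\cdot\opt_{k,z}$.
\end{theorem}

The proof is in Appendix~\ref{app:greedy}. It adapts the pruning and matching argument of~\cite{MP00,DHS24}. It remains to maintain a linked hierarchy.

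\section{Update Time Independent of $k$ from Ball Oracles}\label{sec:dynamic}
Let $\Gamma$ and $\beta$ be given by Theorem~\ref{thm:oracle} and Lemma~\ref{lem:ruling} for $\delta=\eps/4$, and set $\sigma=21\beta\Gamma^3$. We take $\omega_i$ to be the density labeling for radius $r_i$, and $R_i$ to be a $(20\Gamma^3r_i,\,20\beta\Gamma^3r_i)$-ruling set for $\omega_i$. Let $\kappa_i$ be the key function equal to $\omega_i$ on $R_i$ and to $-1$ elsewhere.

This separation is a factor $\Gamma$ more than (H2) asks for. Because of the slack, each change can invalidate at most one child pointer per touched vertex and level, and one query finds that pointer.

\begin{algorithm}[ht]
\caption{\textsc{Update}}\label{alg:update}
\begin{algorithmic}[1]
\STATE Pass the update to the ball oracle, and copy the changed labels into the key functions $\omega_i$.
\STATE For every level $i$, update $R_i$ with Lemma~\ref{lem:ruling}, and then update $\kappa_i$.
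\FOR{$i$ from $1$ to $I$}
\STATE Let $Z_i$ contain the endpoints of the updated edge (if any), the vertices where $\kappa_{i-1}$ changed, and the new members of $R_i$.
\FOR{$u\in Z_i$}
\STATE Let $x=\Best(\kappa_i,u,4\Gamma^2r_i)$. If $x\in R_i$, set the child of $(x,i)$ to $\Best(\kappa_{i-1},x,4\Gamma r_i)$.
\ENDFOR
\ENDFOR
\STATE Recompute the priority of each chain that changed, and move its vertex in the ordering.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Fix $z$ and $\eps\in(0,1)$. There is a deterministic algorithm that maintains an ordering of $V$ in a balanced search tree. After every update and for every $k$, its first $k$ vertices have cost at most $2^{z\poly(1/\eps)}\cdot\opt_{k,z}$. Initialization and $T$ updates take total time $O((n+m+T)n^\eps)$.
\end{theorem}

\begin{corollary}\label{cor:main}
Within the same total time, one can also:
\begin{enumerate}[nosep]
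\item for a given $k$, explicitly maintain $S_k$ and a constant-factor estimate of its cost;
\item support queries that take any $v$ and $k$ and return, in time $O(n^\eps)$, a center of $S_k$ at distance $O(\dist(v,S_k))$ from $v$;
\item maintain a second ordering whose first $k$ vertices are a $2^{\poly(1/\eps)}$-approximation to $k$-center, for every $k$.
\end{enumerate}
\end{corollary}

Both statements are proved in Appendix~\ref{app:dynamic}.

\section{A Lower Bound via Distance Queries}\label{sec:lower}
Our algorithm reduces clustering to approximate distance queries. There is also a reduction in the other direction, which reads only the maintained centers. Combined with a result of Abboud, Bringmann, Khoury and Zamir~\cite{ABKZ22}, it gives the following theorem, proved in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Assume the 3SUM conjecture or the APSP conjecture. For every constant $K$ there is $\eta>0$ such that no fully dynamic algorithm maintains a $K$-approximate $3$-median in total time $O((n+m+T)n^\eta)$. This holds even if all vertex weights are $1$.
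\end{theorem}

\section{Conclusion}
A constant approximation to $(k,z)$-clustering can be maintained in a fully dynamic graph, for all $k$ at once, in amortized time $O(n^\eps)$. The reason is that the guarantee of the Mettu--Plaxton greedy follows from four local conditions, which can be restored near each change. We leave open whether the update time can be made worst-case, and whether the ratio can be made polynomial in $1/\eps$.

\appendix
\section{Extended Introduction}
\subsection{Earlier work and its limits}\label{app:previous}
\textbf{Point updates.} The algorithms of~\cite{BCG24,BCF25}, and the recent worst-case algorithm of Fan~\cite{Fan26}, assume a fixed metric. Supplying them with a dynamic distance oracle is not enough, since one edge update may move $\Omega(n)$ points. The Euclidean algorithm of~\cite{BCF26} has update time $\tO(k^\eps)$, and it also works in a fixed space.

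\textbf{Edge updates.} For insertions, \cite{CFS26} maintains a constant approximation with high probability in total time $\tO(km^{1+o(1)}+k^{1+\eps}m)$. The fully dynamic $k$-center algorithm of~\cite{CFGNS24} uses dynamic single-source distances, with an overhead of a factor $k$. Unlike $k$-center, our objective also depends on how much weight lies in each part of the graph.

\textbf{Static graphs.} Thorup~\cite{Tho04} approximates $k$-median in near-linear time. Dupr\'e la Tour and Saulpic~\cite{DS24} showed that the Mettu--Plaxton greedy tolerates approximate balls, and used this to compute an ordering that is good for all $k$. Forster, Nazari, Rao and Skarlatos~\cite{FNRS26} compute such an ordering in randomized near-linear time, and deterministically in close to linear time. These orderings are often called incremental, but the algorithms are static.

\textbf{Techniques we borrow.} The reduction to sums over balls, the independent treatment of scales, and the outline of the approximation proof come from~\cite{DHS24}, which builds on~\cite{MP00}. Neighborhood covers are due to Awerbuch and Peleg~\cite{AP90}. In Lemma~\ref{lem:cover}, the creation and counting of clusters follow the covering by robust cores of~\cite{BGS21}, and the two-sided ball growing follows~\cite{Chu21}. The layers in Theorem~\ref{thm:oracle} follow the bootstrapping of~\cite{FGNS23}. Related covers appear inside~\cite{HLS24}; we derive ours from their main theorem. Rebuilding at a constant number of frequencies is standard, and was used for clustering in~\cite{BCG24}. Our $k$-center ordering resembles the ranks of~\cite{LHG24}. What we add is the linked hierarchy, the local repair of ruling sets with priorities, and the propagation of sums and maxima through the layers.

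\subsection{Results used without proof}
The first statement is a weaker form of the main theorem of~\cite{HLS24}. The second is needed only for Theorem~\ref{thm:lower}.

\begin{theorem}[\cite{HLS24}]\label{thm:hls}
For every constant $\eta\in(0,1)$ there are $\alpha=2^{\poly(1/\eta)}$ and a deterministic data structure for undirected $N$-vertex graphs with integer edge lengths in $[1,N]$, with the following guarantees. It is initialized on an edgeless graph in time $O(N^{1+\eta})$. It supports edge insertions, edge deletions and distance queries in time $O(N^\eta)$ each. The answer to a query $(u,v)$ lies between $\dist(u,v)$ and $\alpha\dist(u,v)$.
\end{theorem}

\begin{theorem}[\cite{ABKZ22}]\label{thm:abkz}
Assume the 3SUM conjecture or the APSP conjecture. For every constant $\alpha$ there is $\eta>0$ such that no algorithm running in time $O(m^{1+\eta})$ can $\alpha$-approximate the distances of $m$ given pairs in an unweighted undirected graph with $m$ edges.
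\end{theorem}

\section{Missing Proofs of Section~\ref{sec:blocks}}\label{app:blocks}
\subsection{Covers under deletions: proof of Lemma~\ref{lem:cover}}
Let $h=\lceil5/\delta\rceil$, $g=\lceil(2M)^{1/h}\rceil$ and $d_\ell=15^\ell\rho$. Let $\mu(v)$ be one plus the initial degree of $v$, and extend $\mu$ additively to sets. Then $\mu(V(H))\le2M\le g^h$. Balls are taken in the current graph $H$ unless we say otherwise. They can only shrink over time.

\paragraph{Creating a cluster.}
Each cluster $C$ \emph{serves} a set $A\subseteq C$, which only shrinks. The home of a vertex is a cluster that serves it, and it changes only when that cluster stops serving it.

At the start, and after the existing clusters have processed a deletion, we repeat the following while some vertex $v$ is unserved. Find the least $\ell\ge0$ with $\mu(B(v,d_{\ell+1}))\le g^{\ell+1}$, so that $\ell\le h-1$. With $d=d_\ell$, create a cluster of \emph{type} $\ell$ and \emph{seed} $v$ by setting
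\[X=B(v,d),\qquad A=B(v,4d),\qquad C=B(v,7d).\]
The \emph{core} $X$ stays fixed from then on. We have $\mu(X)\ge g^\ell$, trivially for $\ell=0$ and by minimality otherwise. Hence Dijkstra's algorithm performs this step in time $O(g\mu(X)\log M)$.

A vertex $x$ is \emph{central} for the cluster if $\mu(B(x,3d)\cap X)>\mu(X)/2$. We keep two invariants:
\begin{enumerate}[label=(\alph*),nosep]
\item every central vertex belongs to $A$;
\item $B(x,3d)\subseteq C$ for every $x\in A$.
\end{enumerate}
Both hold at creation, and an edge deletion breaks neither. Invariant (b) gives item 2 of the lemma. It also shows that for $x\in A$ the ball $B(x,3d)$ is the same in $H$ and in the induced graph $H[C]$.

\paragraph{Cutting a cluster.}
Let $\theta=12hd$. Suppose we know two vertices at distance more than $\theta$ in $H[C]$. From each of them, say $u$, we run the following search. Let $B_t$ be the ball of radius $6dt$ around $u$ in $H[C]$, and find the least $t\ge0$ with $\mu(B_{t+1})\le g\mu(B_t)$. We have $t\le h-1$, since otherwise $\mu(B_h)>g^h$. The search \emph{succeeds} if $\mu(B_{t+1}\cap X)\le\mu(X)/2$.

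The final balls of the two searches have radius at most $\theta/2$. They are therefore disjoint, and at least one search succeeds. We run the two in lockstep and stop at the first success, say from $u$. We then remove from $A$ all vertices within distance $6dt+3d$ of $u$ in $H[C]$, and remove $B_t$ from $C$.

A vertex $x$ removed from $A$ has $B(x,3d)\subseteq B_{t+1}$, so it is not central, and (a) is preserved. For a vertex $x$ that stays in $A$, the ball $B(x,3d)$ avoids $B_t$, so (b) is preserved. The cut removes one of the two given vertices from $C$. It takes time $O(g\mu(B_t)\log M)$, which we charge to the removed vertices.

\paragraph{Testing a pair.}
Let $N$ be the initial size of $C$. We run Theorem~\ref{thm:hls} with $\eta=1/h$ on $H[C]$, after discarding the edges longer than $\theta$ and replacing each other length $a$ by $\lceil aN/\theta\rceil$. A vertex that leaves $C$ has its edges deleted. We call a pair \emph{close} if its estimate is at most $2\alpha N$, and \emph{far} otherwise.

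A simple path of length at most $\theta$ has rounded length at most $2N$. So a far pair is at distance more than $\theta$ in $H[C]$. A close pair is at distance at most $2\alpha\theta$.

\paragraph{Finding far pairs.}
We keep lists $W_1,\dots,W_h\subseteq C$, each initially containing only the seed, and we let $W_0=C$. When an edge disappears from $H[C]$, through a deletion or a cut, its endpoints are added to $W_1,\dots,W_h$. A vertex that leaves $C$ leaves all lists.

For $j\ge1$, let $e_j$ count the edges that have disappeared since the last scan of $W_j$ \emph{began}, or since creation if there was no scan. List $j$ is \emph{due} if $e_j\ge g^{h-j}$. While some list is due, we take the least such $j$ and \emph{scan} it as follows.

Empty $W_j$, and go through a copy of $W_{j-1}$, starting with no pivot. Skip the current vertex $u$ if it has left $C$. If there is no pivot, or the pivot has left $C$, make $u$ the pivot and add it to $W_j$. Otherwise test $u$ against the pivot. If they are close, move on. If they are far, cut the cluster and consider $u$ again. The cut removes $u$ or the pivot, so each vertex of the copy causes at most one test.

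\begin{claim}\label{cl:lists}
Between scans, every $v\in C$ is within distance $2j\alpha\theta$ of $W_j$ in $H[C]$, for all $0\le j\le h$.
\end{claim}
\begin{proof}
This is trivial for $j=0$. For $j\ge1$ it suffices to find a walk of length at most $2j\alpha\theta$ from $v$, in the graph $H[C]$ as it was when $e_j$ was last zeroed, that either has lost an edge since then or ends in the current $W_j$. Indeed, if it has lost an edge, its part before the first lost edge still exists and ends in $W_j$.

If $W_j$ was never scanned, take a shortest path to the seed, of length at most $7d$. Otherwise, by induction over time, $v$ had a path of length at most $2(j-1)\alpha\theta$ to some $u\in W_{j-1}$ when the last scan began. If $u$ was found close to a pivot, extend the path to that pivot, which adds at most $2\alpha\theta$. If not, then $u$ became a pivot or left $C$.

In all cases the last vertex of the walk is in $W_j$ or has left $C$. If it has left $C$, it differs from $v$, and so the walk has lost an edge.
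\end{proof}

At most one pivot of a scan remains in $C$, so $|W_j|\le1+2e_j$. When no list is due we have $e_h=0$, and hence $|W_h|\le1$. Claim~\ref{cl:lists} then bounds the diameter of $H[C]$ by $4h\alpha\theta$. This proves item 1 with $\Gamma_0=48\alpha h^215^h$.

When list $j$ is scanned, either $j=1$ or list $j-1$ is not due. In both cases $|W_{j-1}|=O(g^{h-j+1})$. We charge the tests to the $e_j\ge g^{h-j}$ edges that made list $j$ due. Each edge pays for $O(hg)$ tests in total. In particular, the scanning terminates.

\paragraph{Counting clusters.}
Fix a type $\ell$ and let $d=d_\ell$. We first show that a vertex $x$ lies in at most $2g+1$ cores of this type.

Let $X$ and $X'$ be two consecutive such cores, and let $v'$ be the seed of the later one, $X'$. When $X'$ is created, $v'$ is unserved. By (a) it is not central for the earlier cluster. So a part of $X$ of measure at least $g^\ell/2$ is farther than $3d$ from $v'$, and hence farther than $2d$ from $x$. All of $X$ was within distance $2d$ of $x$ when $X$ was created. Thus $\mu(B(x,2d))$ drops by at least $g^\ell/2$ between the two creations. It is at most $g^{\ell+1}$ when the first core containing $x$ is created, and the bound follows.

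Now fix a vertex $u$, and consider the clusters of type $\ell$ that ever contain it. Let $v_1$ be the seed of the first one, and let $U=B(v_1,15d)$ at the time of its creation. Then $\mu(U)\le g^{\ell+1}$. The core of each of these clusters lies within distance $8d$ of $u$ when it is created, and therefore lies in $U$. Each core has measure at least $g^\ell$, and each vertex of $U$ is in at most $2g+1$ of them. So there are at most $(2g+1)g\le3g^2$ such clusters.

Over all types, $u$ lies in at most $3hg^2=O(M^\delta)$ clusters. It never returns to a former home. This proves item 4, and item 3 holds by construction.

\paragraph{Running time.}
A deleted edge is passed to the clusters that contain both endpoints. A cluster with initial vertex set $C$ takes total time $O(g\mu(C)M^{1/h}\log M)$ for its creation, cuts, tests and oracle updates. The sum of $\mu(C)$ over all clusters is at most $6hg^2M$. The total is $O(M^{1+4/h}\log M)=O(M^{1+\delta})$. \qed

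\subsection{The ball oracle: proof of Theorem~\ref{thm:oracle}}\label{app:oracle}
Let $L=\lceil4/\delta\rceil$, $b=\lceil n^{2/L}\rceil$ and $M_j=b^{L-j}$, so that $n^2\le M_0=O(n^2)$. We use Lemma~\ref{lem:cover} with parameter $\delta_0=\delta/(8(L+3))$, and round its stretch $\Gamma_0$ up to a power of two. Set $\Gamma=(32\Gamma_0)^L$. The \emph{size} of a graph is its number of vertices plus its number of edges.

\paragraph{Layers.}
We maintain graphs $H_0=G,H_1,\dots,H_L$, where $H_j$ has size at most $M_j$. A \emph{modification} of $H_j$ creates an isolated vertex, inserts an edge or deletes an edge. Each layer $j<L$ works in phases.

Let $H_j^-$ consist of all vertices of $H_j$ and of the edges that have been present since the phase began. At the start of a phase we run Lemma~\ref{lem:cover} on $H_j^-$, once for each radius that is a power of two between $1$ and $2(32\Gamma_0)^j\Delta$. A vertex created later in the phase gets a singleton cluster as its home at each radius.

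Choose an integer $F=\tO(n^{2\delta_0})$ that bounds, over one phase and all radii, the number of clusters containing a vertex and the number of times it changes a home. We choose it large enough that the covers take total time $O(F)$ times the initial size of the graph.

The endpoints of the edges inserted during the phase are \emph{terminals}. A cluster becomes \emph{active} when it contains a terminal, and stays active until the phase ends. The graph $H_{j+1}$ has one vertex for each terminal and one for each active cluster. Its edges are:
\begin{itemize}[nosep]
\item the edges of $H_j$ that are not in $H_j^-$, with their lengths;
\item an edge of length $\Gamma_0r$ between each cluster of the cover of radius $r$ and each terminal it currently contains.
\end{itemize}
When layer $j$ starts a phase, $H_{j+1}$ becomes empty, and all higher layers restart on empty graphs.

A modification of $H_j$ creates at most two terminals, and each terminal causes at most $1+3F$ modifications of $H_{j+1}$ during the phase. So $p$ modifications of $H_j$ within a phase cause at most $9Fp$ modifications of $H_{j+1}$. We let a phase absorb $\lfloor M_{j+1}/(9F)\rfloor$ modifications. The next one is applied to $H_j$ and starts a new phase. This keeps the size of $H_{j+1}$ at most $M_{j+1}$. Since $M_L=1$, layer $L-1$ never has a terminal.

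A vertex of $H_{j+1}$ \emph{stands for} a set of vertices of $H_j$: a terminal stands for itself, and a cluster for its current members.

\begin{claim}\label{cl:sketch}
\begin{enumerate}[label=(\roman*),nosep]
\item If terminals $u,u'$ satisfy $\dist_{H_j}(u,u')\le2(32\Gamma_0)^j\Delta$, then $\dist_{H_{j+1}}(u,u')\le4\Gamma_0\dist_{H_j}(u,u')$.
\item If distinct vertices $y,y'$ of $H_{j+1}$ stand for sets containing $v,v'$ respectively, then $\dist_{H_j}(v,v')\le\dist_{H_{j+1}}(y,y')$.
\end{enumerate}
\end{claim}
\begin{proof}
(i) Split a shortest path into edges inserted during the phase and maximal subpaths of $H_j^-$. The inserted edges belong to $H_{j+1}$. A subpath of length $a\ge1$ joins two terminals. Both lie in the home of either one at radius $2^{\lceil\log_2a\rceil}<2a$, so $H_{j+1}$ joins them by a path of length at most $4\Gamma_0a$.

(ii) For an edge of $H_{j+1}$, any two vertices chosen from the sets of its two ends are at distance at most its length in $H_j$. Apply this along a shortest path. The sets of its interior vertices are nonempty, since those vertices have incident edges.
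\end{proof}

\paragraph{The family of balls.}
Fix a power of two $\rho\in[1,\Delta]$, and let $\rho_j=(32\Gamma_0)^j\rho$. In layer $j$ we now use only the cover of radius $2\rho_j$. Define a partial map $\phi_j$ from the vertices of $H_j$ to those of $H_{j+1}$ by $\phi_j(y)=\home(y)$ whenever this cluster is active. Let $\Phi_0$ be the identity on $V$, and let $\Phi_{j+1}=\phi_j\circ\Phi_j$. For a cluster $C$ of layer $j$, let $\widehat C=\Phi_j^{-1}(C)\subseteq V$. These sets are our balls. They are never listed explicitly.

\begin{claim}\label{cl:balls}
Every set $\widehat C$ has diameter at most $\Gamma\rho/2$ in $G$. For every $v\in V$ there is $j<L$ such that $\Phi_j(v)$ is defined and $B(v,\rho)\subseteq\widehat C$ for $C=\home(\Phi_j(v))$.
\end{claim}
\begin{proof}
Let $v,v'\in\widehat C$, with $C$ in layer $j$. Their images in $H_j$ are at distance at most $2\Gamma_0\rho_j$. The same bound holds in each lower layer $l$, by downward induction. If the images in $H_{l+1}$ differ, use Claim~\ref{cl:sketch}(ii). If they coincide, the images in $H_l$ share a cluster of radius $2\rho_l$. For $l=0$ we get $\dist(v,v')\le2\Gamma_0\rho_{L-1}\le\Gamma\rho/2$.

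For the second part, suppose that $\Phi_j$ is defined on all of $B(v,\rho)$ and maps it into $Y=B_{H_j}(y,\rho_j)$, where $y=\Phi_j(v)$. This holds for $j=0$. If $Y$ contains no terminal, it is also a ball of $H_j^-$. Then $Y\subseteq\home(y)$ and we are done.

Otherwise fix a terminal $u\in Y$, and take any $y'\in Y$. A shortest path from $y'$ to $u$ has length at most $2\rho_j$. Its part up to the first terminal $u'$ lies in $H_j^-$, so $u'\in\home(y')$ and $\phi_j(y')$ is defined. By Claim~\ref{cl:sketch}(i),
\[\dist_{H_{j+1}}(\phi_j(y'),u)\le2\Gamma_0\rho_j+8\Gamma_0\rho_j .\]
Hence $\phi_j(Y)$ lies within distance $20\Gamma_0\rho_j\le\rho_{j+1}$ of $\phi_j(y)$, and our supposition holds for $j+1$. Layer $L-1$ has no terminal, so the process stops there at the latest.
\end{proof}

\paragraph{Sums and maxima.}
The \emph{summary} of a subset of $V$ consists of its weight, its vertex of smallest name, and a vertex of maximum key for each key function. The summary of a disjoint union is computed from the summaries of its parts.

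For each $\rho$, every vertex $y$ of $H_j$ stores the summary of $\Phi_j^{-1}(y)$. These sets are disjoint within a layer. Every cluster $C$ of radius $2\rho_j$ keeps two balanced trees of such summaries. The first is over its members, and its root gives the summary of $\widehat C$. The second is over the vertices whose home is $C$. If $C$ is active, its root gives the summary of $C$ as a vertex of $H_{j+1}$.

When the summary of a vertex of $H_j$ changes, at most $F+1$ trees of layer $j$ are affected, and at most one vertex of $H_{j+1}$. So each of the following takes time $\tO(F)$: a change of a key or a weight, a vertex entering or leaving a cluster, a change of home, and an activation.

Define $\omega_\rho(x)$ as the largest weight of a set $\widehat C$ whose vertex of smallest name is $x$, or $0$ if there is none. One heap per vertex maintains these labels. To answer $\Best(\kappa,v,\rho)$, inspect the at most $L$ clusters $C=\home(\Phi_j(v))$, and return a vertex of maximum key among the sets $\widehat C$. All these sets contain $v$. Claim~\ref{cl:balls} gives both guarantees of Definition~\ref{def:oracle}, with stretch $\Gamma/2$.

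Any other radius in $[1,\Delta]$ is rounded up to a power of two, which gives stretch $\Gamma$. A radius above $\Delta$ is replaced by $\Delta$. For $\rho<1$ we take $\omega_\rho=w$, and a query returns $v$.

\paragraph{Running time.}
A phase takes time $\tO(F^2)$ times the sum of its initial size and its number of modifications. Discarding a structure costs no more than building it did. The first phase of layer $0$ has initial size $n+m$. The first phase of a higher layer after a restart has initial size $0$. Every other phase of layer $j$ has initial size at most $M_j$, and follows more than $M_{j+1}/(9F)$ modifications. So a modification of $H_j$ costs $\tO(bF^3)$ amortized time in layer $j$.

Layer $j$ receives at most $(9F)^jT$ modifications. The total time is thus $\tO((n+m)F^2+TbF^{L+3})$. As $b=O(n^{\delta/2})$ and $F^{L+3}=\tO(n^{\delta/4})$, this is $O((n+m+T)n^\delta)$. An operation takes time $\tO(F)$ and changes no density label. \qed

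\subsection{Ruling sets: proof of Lemma~\ref{lem:ruling}}
To \emph{look for} a member of a set $R$ within distance $r$ of $u$, we call $\Best$ with the indicator of $R$ as key function. This either finds a member within distance $\Gamma r$, or certifies that there is none within distance $r$.

To \emph{thin} a set $Q$ at distance $r$, go through it by decreasing $\omega$. For each vertex, look for an accepted vertex within distance $r$, and accept the current one if none is found. The accepted vertices are more than $r$ apart. Every vertex of $Q$ is within distance $\Gamma r$ of an accepted vertex whose key is at least as large. This takes $O(|Q|)$ operations.

\begin{lemma}[Repair]\label{lem:repair}
Suppose that $R$ was $(s,t)$-ruling at some earlier time, with $t\ge s$, and let $Z$ be the set of vertices touched since then. With $O(|Z|)$ operations and changes to $R$, one can make it $(s/(4\Gamma^2),\,3\Gamma t)$-ruling for the current graph and keys.
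\end{lemma}
\begin{proof}
An updated edge has both endpoints in $Z$. So a path that meets $Z$ at most in its last vertex exists in the old graph if and only if it exists in the current one, and has the same length in both. Let $s_1=s/(2\Gamma)$ and $s_2=s/(4\Gamma^2)$.

\emph{Step 1.} For each $u\in Z$, repeatedly look for a member of $R$ within distance $s_1$ and remove it, until none is found. Let $Z'$ consist of $Z$ and the removed vertices.

A removed vertex is within distance $s/2$ of its nearest vertex in $Z$, and so it was within distance $s/2$ of that vertex in the old graph. Two members of $R$ cannot share such a vertex. Hence $|Z'|\le2|Z|$. The remaining members are farther than $s_1$ from $Z$. They are also more than $s_1$ apart, because a path of length at most $s_1$ between two of them would avoid $Z$ and exist in the old graph.

\emph{Step 2.} For each $u\in Z'$, compute $y_u=\Best(\omega,u,t)$ and put it in a set $Q$. Look for a member of $R$ within distance $s_2$ of $y_u$. If one is found, move it from $R$ to $Q$.

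At most one member of $R$ lies within distance $\Gamma s_2=s_1/2$ of $y_u$. So after this step, every vertex of $Q$ is farther than $s_2$ from every vertex of $R$. Also $|Q|\le4|Z|$.

\emph{Step 3.} Thin $Q$ at distance $s_2$, and add the accepted vertices to $R$.

The members of $R$ are now more than $s_2$ apart. It remains to check that every vertex $v$ is dominated. If $v$ is within distance $t$ of some $u\in Z'$, then $\omega(y_u)\ge\omega(v)$ and $\dist(v,y_u)\le(1+\Gamma)t$. Otherwise, take the old path of length at most $t$ from $v$ to the member $x$ that dominated it. This path avoids $Z$, since its part up to the first vertex of $Z$ would still exist. So the path still exists, the keys of $v$ and $x$ are unchanged, and $x\notin Z'$.

In both cases, after Step 2 some vertex of $R\cup Q$ within distance $(1+\Gamma)t$ of $v$ has key at least $\omega(v)$. Step 3 adds at most $\Gamma s_2\le t$ to this distance, for a total of at most $3\Gamma t$.
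\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ruling}]
Let $h=\lceil1/\delta\rceil$ and $g=\lceil n^\delta\rceil$, so that $g^h\ge n$. For $0\le j\le h$, set $s^{(j)}=(4\Gamma^2)^{h-j}D$ and $t^{(j)}=(3\Gamma)^j\Gamma s^{(0)}$. We keep versions $R^{(0)},\dots,R^{(h)}$, where $R^{(j)}$ was $(s^{(j)},t^{(j)})$-ruling when it was last rebuilt. Only $R^{(h)}$ is stored in full. A log of changes lets us roll it back to any lower version. Let $\tau_j$ count the touches since version $j$ was last rebuilt, and call $j$ \emph{due} if $\tau_j\ge g^{h-j}$.

After an update and all its key changes, take the least $j$ that is due. If there is none, then $\tau_h=0$ and $R^{(h)}$ is still valid. If $j=0$, and also at initialization, compute $R^{(0)}$ by thinning $V$ at distance $s^{(0)}$. If $j\ge1$, roll back to $R^{(j-1)}$ and apply Lemma~\ref{lem:repair} to get $R^{(j)}$. In both cases, let the higher versions equal $R^{(j)}$, which meets their weaker requirements, and reset $\tau_j,\dots,\tau_h$. Only the set is rolled back; all queries refer to the current graph.

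Thus $R^{(h)}$ is always $(D,\beta D)$-ruling, with $\beta=\Gamma(12\Gamma^3)^h$. A rebuild at $j\ge1$ takes $O(\tau_{j-1})=O(g^{h-j+1})$ operations, because $j-1$ is not due. A rebuild at $j=0$ takes $O(n)=O(g^h)$ operations. We charge them to the $\tau_j\ge g^{h-j}$ touches that made $j$ due. Each touch pays $O(g)$ at most once for each $j$. Undoing a change costs as much as making it, and sorting adds a logarithmic factor.
\end{proof}

\section{Missing Proof of Section~\ref{sec:greedy}}\label{app:greedy}
We prove Theorem~\ref{thm:greedy}. Fix $k$ and an optimal solution $S^*$. For $\gamma\in S^*$, let $P_\gamma$ be the set of vertices assigned to $\gamma$, and let $\opt_\gamma$ be their cost in $S^*$. We will charge each $P_\gamma$ to a node of the hierarchy, so that the nodes used lie in disjoint parts of the graph and far from $S^*$.

\subsection{Three local facts}
The \emph{region} of a node $(x,i)$ is $B(x,2\Gamma r_i)$. The node is \emph{covered} if its region meets $S^*$. By (H4), each node below $(x,i)$ on its chain is within distance $4\Gamma^2(r_i+r_{i-1}+\cdots)\le8\Gamma^2r_i$ of $x$. Therefore
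\begin{equation}\label{eq:below}
\text{the regions of $(x,i)$ and of all nodes below it lie in } B(x,10\Gamma^2r_i).
\end{equation}

\begin{lemma}\label{lem:uncovered}
If $(x,i)$ is not covered, the vertices of its region pay at least $\val(x,i)$ in $S^*$.
\end{lemma}
\begin{proof}
The vertices of $B(x,\Gamma r_i)$ are farther than $r_i$ from $S^*$, and their weight is at least $\omega_i(x)$ by (H1).
\end{proof}

\begin{lemma}\label{lem:child}
Let $y$ be the child of $(x,i)$. If $\dist(x,v)\le3\Gamma r_i$, then $\omega_{i-1}(y)\ge w(B(v,r_{i-1}))$.
\end{lemma}
\begin{proof}
By (H3), some $y'\in R_{i-1}$ within distance $r_i$ of $v$ has $\omega_{i-1}(y')\ge w(B(v,r_{i-1}))$. Then $\dist(x,y')\le4\Gamma r_i$, and (H4) applies.
\end{proof}

\begin{lemma}\label{lem:cluster}
If $\dist(\gamma,S_k)\le2\sigma^2r$, then $P_\gamma$ pays at most $(4\sigma^2)^z\big(\opt_\gamma+r^zw(B(\gamma,r))\big)$ in $S_k$.
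\end{lemma}
\begin{proof}
By the triangle inequality and convexity, $P_\gamma$ pays at most $2^{z-1}\big(\opt_\gamma+(2\sigma^2)^zr^zw(P_\gamma)\big)$. Each unit of weight of $P_\gamma$ outside $B(\gamma,r)$ contributes at least $r^z$ to $\opt_\gamma$. So $r^zw(P_\gamma)\le\opt_\gamma+r^zw(B(\gamma,r))$, and the bound follows.
\end{proof}

\subsection{Pruning the chains}
Call a chain \emph{selected} if its vertex is in $S_k$, and let $\lambda$ be the $k$-th largest priority. Every selected chain has a node of value at least $\lambda$. Every node of value more than $\lambda$ is on a selected chain.

The \emph{anchor} of a selected chain is its lowest node of value at least $\lambda$. We \emph{prune} the chain by discarding the nodes above its anchor.

\begin{lemma}\label{lem:pruning}
Two nodes on different pruned chains have disjoint regions.
\end{lemma}
\begin{proof}
Let the first pruned chain be $(x_0,0),\dots,(x_i,i)$, and let the second have anchor $(y,j)$. We may assume $j\le i$. By \eqref{eq:below}, all regions of the second lie in $Y=B(y,10\Gamma^2r_j)$.

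For $l\le j$, the region of $(x_l,l)$ lies in $B(x_j,10\Gamma^2r_j)$. This ball avoids $Y$ by (H2), since $x_j\ne y$.

Now let $j<l\le i$, and suppose that the region of $(x_l,l)$ meets $Y$. Then $\dist(x_l,y)\le2\Gamma r_l+10\Gamma^2r_j\le3\Gamma r_l$. If $j=l-1$, then (H4) gives $\omega_{l-1}(x_{l-1})\ge\omega_j(y)$. If $j<l-1$, then Lemma~\ref{lem:child} and (H1) give
\[\omega_{l-1}(x_{l-1})\ge w(B(y,r_{l-1}))\ge w(B(y,\Gamma r_j))\ge\omega_j(y).\]
In both cases $\val(x_{l-1},l-1)\ge\val(y,j)\ge\lambda$. This contradicts the choice of the anchor $(x_i,i)$.
\end{proof}

\subsection{Back to the proof of Theorem~\ref{thm:greedy}}
We match the centers of $S^*$ to distinct pruned chains. If a pruned chain has a covered node, take its lowest covered node, and match the chain to one center in the region of that node. By Lemma~\ref{lem:pruning}, no center is matched twice. There are $k$ pruned chains and $|S^*|\le k$, so we can match the remaining centers to distinct pruned chains that have no covered node.

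We claim that for every $\gamma\in S^*\setminus S_k$ there are a radius $r$ and an uncovered node $\psi(\gamma)$ on its matched pruned chain such that
\begin{equation}\label{eq:match}
\dist(\gamma,S_k)\le2\sigma^2r\qquad\text{and}\qquad r^zw(B(\gamma,r))\le\val(\psi(\gamma)).
\end{equation}

\textbf{Case 1: the chain has a covered node.} Let $(x,l)$ be the lowest one, so $\dist(x,\gamma)\le2\Gamma r_l$. If $l=0$, this distance is below $1$ and $\gamma=x\in S_k$. Hence $l\ge1$. Let $r=r_{l-1}$, and let $\psi(\gamma)$ be the child of $(x,l)$, which is not covered. The vertex of the chain is within distance $10\Gamma^2r_l\le\sigma^2r$ of $\gamma$. Lemma~\ref{lem:child} gives the second inequality.

\textbf{Case 2: the chain has no covered node.} Let $\psi(\gamma)$ be its anchor, which has value at least $\lambda$. Suppose first that some level $i$ has $r_i^zw(B(\gamma,r_i))>\lambda$, and take the least one. By (H3) there is a node of level $i$ and of value more than $\lambda$ within distance $r_{i+1}$ of $\gamma$. Its chain is selected, so $\dist(\gamma,S_k)\le r_{i+1}+8\Gamma^2r_i\le2r_{i+1}$. As $2r_1<1$ and $\gamma\notin S_k$, we have $i\ge1$, and $r=r_{i-1}$ satisfies \eqref{eq:match}. If there is no such level, then $r=r_I$ satisfies \eqref{eq:match}, because $r_I$ bounds the diameter.

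This proves the claim. The nodes $\psi(\gamma)$ are uncovered and have disjoint regions. By Lemma~\ref{lem:uncovered}, their values sum to at most $\opt_{k,z}$. For $\gamma\in S_k$, the set $P_\gamma$ pays at most $\opt_\gamma$. For the other centers we apply Lemma~\ref{lem:cluster}, and obtain
\[\cost(S_k)\le(4\sigma^2)^z\Big(\sum_{\gamma\in S^*}\opt_\gamma+\sum_{\gamma\in S^*\setminus S_k}\val(\psi(\gamma))\Big)\le2(4\sigma^2)^z\,\opt_{k,z}.\]
This completes the proof. \qed

\section{Missing Proofs of Section~\ref{sec:dynamic}}\label{app:dynamic}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
At initialization we build the ball oracle and the ruling sets, and compute every child as in Algorithm~\ref{alg:update}. We check that we have a linked hierarchy after each update.

(H1) is a property of the density labels, and (H2) follows from the separation of $R_i$. For (H3), the labels give $x'\in B(v,\Gamma r_i)$ with $\omega_i(x')\ge w(B(v,r_i))$. The ruling set gives $x\in R_i$ within distance $20\beta\Gamma^3r_i$ of $x'$ with $\omega_i(x)\ge\omega_i(x')$. Then $\dist(v,x)\le\sigma r_i=r_{i+1}$.

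For (H4), first consider a child that has just been computed. By (H3), the set $R_{i-1}$ meets $B(x,r_i)$. So $\Best(\kappa_{i-1},x,4\Gamma r_i)$ returns a member of $R_{i-1}$, and this member satisfies (H4).

Now take any $x\in R_i$. Suppose it is within distance $4\Gamma^2r_i$ of some $u\in Z_i$. The query at $u$ returns a member of $R_i$ within distance $4\Gamma^3r_i$ of $u$. By separation this member is $x$, so its child is recomputed.

Otherwise, $x$ is farther than $4\Gamma^2r_i$ from $Z_i$. The same was true before the update, because a shortest path to the set $Z_i$ does not use the updated edge. So $x$ was already in $R_i$. Moreover, the ball $B(x,4\Gamma^2r_i)$, the distances from $x$ within it, and the keys $\kappa_{i-1}$ on it are unchanged. The old child still satisfies (H4).

Theorem~\ref{thm:greedy} now gives the ratio $2(4\sigma^2)^z=2^{z\poly(1/\eps)}$.

We turn to the running time. There are $O(\log n)$ levels. By Theorem~\ref{thm:oracle}, the number of touches is $\tO((n+m+T)n^\delta)$. By Lemma~\ref{lem:ruling}, the ruling sets need $\tO((n+m+T)n^{2\delta})$ operations and changes. This also bounds the total size of the sets $Z_i$.

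Call a node \emph{changed} if it appears, disappears, or gets a new label or child. A priority can change only if the old or the new chain of its vertex contains a changed node. We find these vertices by following the old and the new child pointers down from each changed node. We then recompute their priorities by following reversed pointers upwards, and move them in the search tree. This takes time $\tO(1)$ per changed node.

Each operation takes time $O(n^\delta)$, so the total is $\tO((n+m+T)n^{3\delta})=O((n+m+T)n^\eps)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
\textbf{Item 1.} The search tree stores subtree sizes. Moving one vertex changes $S_k$ by at most one swap, which we find in logarithmic time.

To estimate the cost, keep the indicator of $S_k$ as a key function, and use the notation of Appendix~\ref{app:oracle}. For a power of two $\rho\in[1,\Delta]$, call $v$ \emph{$\rho$-remote} if $\widehat C\cap S_k=\emptyset$ for all the clusters $C=\home(\Phi_j(v))$. Call $v$ $\frac12$-remote if $v\notin S_k$. By Claim~\ref{cl:balls}, $v$ is $\rho$-remote if $\dist(v,S_k)>\Gamma\rho$, and is not if $\dist(v,S_k)\le\rho$. Let $E_\rho$ be the weight of the $\rho$-remote vertices. Summing a geometric series for each vertex gives
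\[(2\Gamma)^{-z}\cost(S_k)\le\sum_\rho\rho^zE_\rho\le2\cost(S_k).\]

We maintain $E_\rho$ with one more sum in each cluster. Each vertex of $G$ passes its weight to its home. A cluster $C$ passes on nothing if $\widehat C$ meets $S_k$, which its summary reveals. Otherwise it passes on its total: to its own home in the next layer if it is active, and to $E_\rho$ if it is not. Any change propagates along one path of length at most $L$, so the time bounds are unaffected.

\textbf{Item 2.} Keep the priorities, with ties broken as in the ordering, as a key function, and give the dummy vertex the least key. Query it at $v$ for $\rho=\frac12,1,2,\dots$, and stop when the answer has rank at most $k$. This happens at the latest when $\rho\ge\dist(v,S_k)$. The answer is then within distance $2\Gamma\dist(v,S_k)$ of $v$.

\textbf{Item 3.} Sort the vertices by decreasing top level of their chains. Exactly $|R_i|$ chains reach level $i$. Let $i$ be the least level with $|R_i|\le k$, which exists because $|R_I|=1$. The first $k$ vertices include those of all chains that reach level $i$. By (H3) and \eqref{eq:below}, every vertex is within distance $2r_{i+1}$ of one of them.

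If $i=0$, all vertices are centers. Otherwise $R_{i-1}$ contains $k+1$ vertices more than $2r_{i-1}$ apart, so the optimal radius is at least $r_{i-1}$. The ratio is at most $2\sigma^2$.

To account for the dummy vertex, apply this with $k+1$ in place of $k$. If the optimal $k$-center radius of the original graph is finite, the first $k+1$ vertices must include the dummy, and the other $k$ form the required solution.
\end{proof}

\section{Missing Proof of Section~\ref{sec:lower}}\label{app:lower}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $K$ is a positive integer. Let $G_0$ be an unweighted graph with $m_0$ edges and $N\le2m_0$ vertices. Set $A=41K^2$ and $M=AN$.

For each power of two $D\in[1,2N]$ we build one instance with unit vertex weights. It contains $G_0$ and a hub joined to every vertex of $G_0$ by an edge of length $AD$. It also contains four stars with centers $a_1,\dots,a_4$, each with $M$ leaves and unit edges. An edge of length $18KD$ joins $a_3$ to $a_4$, and these two stars form the \emph{side component}.

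To process a pair $s\ne t$, insert unit edges $a_1s$ and $a_2t$, read the three centers, and delete the two edges. The component of the hub is the \emph{main component}.

Suppose $\dist_{G_0}(s,t)\le D$. The centers $a_1,a_3,a_4$ cost at most
\[3M+(M+1)(D+3)+(N+1)(2AD+1)\le17MD.\]
A solution with at most one center in the side component costs at least $18KMD$. So the algorithm has at least two centers there.

Suppose $\dist_{G_0}(s,t)\ge2AD$. The centers $a_1,a_2,a_3$ cost at most
\[3M+(M+1)(18KD+1)+(N+1)(2AD+1)\le81KMD.\]
A solution with at most one center in the main component costs at least $2AMD=82K^2MD$, as one sees by pairing the leaves of the first two stars. So the algorithm has at most one center in the side component.

Take the least $D$ for which the side component has at least two centers. Then $D/2<\dist_{G_0}(s,t)<2AD$, so $2AD$ is a $4A$-approximation of the distance. If there is no such $D$, the distance is infinite.

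There are $O(\log N)$ instances, each of size $O(m_0)$, and $m_0$ pairs need $O(m_0)$ updates in each. A dynamic algorithm with total time $O((n+m+T)n^\eta)$ would therefore approximate all $m_0$ distances in time $\tO(m_0^{1+\eta})$. For small enough $\eta$, this contradicts Theorem~\ref{thm:abkz} with $\alpha=4A$.
\end{proof}

\end{document}
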